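# The SIRS epidemic is not monotone in any of its rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct periodic graphs of bounded degree on which the Markovian SIRS epidemic survives, but dies out when the infection rate is raised. Survival can also be destroyed by shortening immunity, by slowing recovery, or by enlarging the graph. In fact, survival and extinction can be prescribed on any two disjoint compact sets of infection rates. So there is in general no unique critical value.

## 1. Introduction

In the process SIRS$(\lambda,\gamma,\nu)$ on an undirected graph, each vertex is susceptible, infected or immune. An infected vertex infects each susceptible neighbour at rate $\lambda$ and becomes immune at rate $\gamma$. An immune vertex becomes susceptible at rate $\nu$.

A configuration is *finite* if all but finitely many vertices are susceptible. On a connected graph of bounded degree, any two finite configurations containing an infected vertex can be reached from each other with positive probability. Hence either the infection persists forever with positive probability from all of them, or it does so from none. We say that the process *survives* or *dies out* accordingly.

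### Previous results

The contact process ($\nu=\infty$) and the SIR process ($\nu=0$) are monotone in $\lambda$ on every graph. For $0<\nu<\infty$, regions of survival and extinction on lattices were found by Durrett and Neuhauser [6] and by van den Berg, Grimmett and Schinazi [2]. Recent advances are due to Lam and Nguyen [8], Heeszel and Wascher [7], and Mountford, Santos, Terra and Vares [9]. Monotonicity has remained open. For instance, [9] states that monotonicity of the survival probability in the parameters is not known, and therefore defines separate lower and upper critical values. To my knowledge, no graph was known on which survival is non-monotone.

Non-monotone effects have been seen numerically in related finite-population models [1, 10]. Non-monotone survival on infinite graphs has been proved for two other processes: by Candellero and Stauffer [4] for first passage percolation in a hostile environment, and by Bethuelsen, Broman and Modée [3] for the zombie infection model. In both, a vertex is infected at most once and the graph is a tree of finite gadgets.

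### New results

A graph is *$\mathbb Z^d$-periodic* if $\mathbb Z^d$ acts freely on it by automorphisms with finitely many vertex orbits.

**Theorem 1.** Let $d\ge1$. Let $A,B$ be disjoint nonempty compact subsets of $(0,\infty)^2$ such that

$$\frac{\alpha'}{\lambda'}\le\frac54\cdot\frac{\alpha}{\lambda}\qquad\text{whenever }(\lambda,\alpha)\in A,\ (\lambda',\alpha')\in B,\ \lambda'\ge\lambda. \tag{1}$$

For every sufficiently large real $n$ there is a connected $\mathbb Z^d$-periodic graph of bounded degree on which SIRS$(\lambda,1,\alpha/n)$ survives for all $(\lambda,\alpha)\in A$ and dies out for all $(\lambda,\alpha)\in B$.

**Corollary 2.** Let $d\ge 1$ and $\lambda_0>0$, and let $I_1,I_0\subset(0,\infty)$ be disjoint nonempty compact sets. For all sufficiently small $\nu>0$, each of the following holds on some connected $\mathbb Z^d$-periodic graph of bounded degree.

1. SIRS$(\lambda,1,\nu)$ survives for $\lambda\in I_1$ and dies out for $\lambda\in I_0$.
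2. SIRS$(\lambda_0,\gamma,\nu)$ survives for $\gamma\in I_1$ and dies out for $\gamma\in I_0$.
3. SIRS$(\lambda_0,1,\nu)$ survives and SIRS$(\lambda_0,1,5\nu/4)$ dies out.
4. SIRS$(2,1,\nu)$ dies out, but survives on a connected periodic subgraph.

In particular, there can be arbitrarily many phase transitions in $\lambda$, even on a graph quasi-isometric to $\mathbb Z$. The graphs depend on $\nu$, and the theorem does not decide monotonicity on $\mathbb Z^d$ itself.

Parts 1 and 3 are special cases of the theorem. Part 2 follows by rescaling time, which preserves the ratio of the waning rate to the infection rate. Part 4 is proved at the end of Section 7.

### Method

The guiding idea comes from [3], and a related one appears in [4]. One builds competing routes with different travel times, and opens the faster route with a sharp threshold, in such a way that early arrival is harmful. Our valves and wide layers play the roles of the trees and cliques of [3].

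In SIRS, early arrival does only temporary damage. To make it matter, we sustain the infection by a pulse circulating in a loop, and let a premature pulse block the loop. Such re-entry is classical in excitable media [11]. Reinfection also rules out the branching-process reduction of [3, 4]. We replace it with Proposition 4, which describes a one-way transmission line uniformly over initial configurations and surrounding graphs.

## 2. Conventions

Throughout, $(\lambda,\alpha)\in A\cup B$ and $n\to\infty$. All estimates are uniform in $(\lambda,\alpha)$ and in the finite initial configuration. Put

$$u=\log n,\qquad \tau=nu,\qquad M=\lceil e^{u^{2/3}}\rceil,\qquad p=\frac{\lambda}{1+\lambda}.$$

Thus $M=n^{o(1)}$, and $M$ exceeds every power of $u$. A probability is *negligible* if it is $O(n^{-k})$ for every $k$.

We use independent Poisson clocks: *arrows* at rate $\lambda$ on each directed edge, and *recovery marks* and *waning marks* at rates $1$ and $\alpha/n$ at each vertex. Their filtration is $(\mathcal F_t)$.

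A vertex *fires* when it becomes infected. Initially infected vertices fire at time $0$. The *parent* of a later firing is the latest firing of the vertex that caused it. A *lineage* is a finite sequence of firings, each the parent of the next.

To start the process in Section 7, we will try to infect a vertex by hand at finitely many deterministic times. An attempt succeeds if the vertex is susceptible, and the resulting firing has no parent. Such attempts are allowed at the ends of the wire in Section 3, and at the relays in Sections 5 and 7.

**Lemma 3.** Let $\omega_1,\dots,\omega_m$ be distinct clocks and $\sigma_1,\dots,\sigma_m$ bounded stopping times. The shifted clocks $\omega_i(\sigma_i+\cdot)$ on $(0,\infty)$ are independent Poisson processes with their original rates $r_i$.

*Proof.* Take bounded functions $g_i\ge0$ with compact support in $(0,\infty)$. The processes $g_i(t-\sigma_i)$ are predictable. So

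$$\exp\sum_i\Big(-\int_0^t g_i(s-\sigma_i)\,\omega_i(ds)+r_i\int_0^t\big(1-e^{-g_i(s-\sigma_i)}\big)\,ds\Big)$$

is a bounded martingale. At $t=\infty$ the second integrals are deterministic, which identifies the joint Laplace functional. ∎

## 3. Wires

A *wire* with parameters $(L,a)$ has *knots* $h_0,\dots,h_L$. For $1\le k\le L$ it also has a set $W_k$ of $\lceil n^5\rceil$ *wide* vertices and a set $N_k$ of $a$ *narrow* vertices. Its edges are all those between consecutive sets in the lists

$$\{h_{k-1}\},\quad W_k,\quad N_k,\quad \{h_k\}.$$

These four sets form *cell* $k$. The wire lies in an arbitrary graph of bounded degree, but only its *entrance* $h_0$ and *exit* $h_L$ have further edges. A *crossing* is a lineage in the wire from entrance to exit.

Define the *transit time* and *refractory time*, in units of $\tau$, by

$$T=\frac{L}{\lambda a\tau},\qquad R=\frac{\log L}{\alpha u}.$$

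We assume $L\ge n^{1/20}$. We also assume that either $a=M^2$ and $T\le M^{3/2}$ (a *standard* wire), or $1\le a\le M^2$ and $L\le\sqrt n$. In both cases $L\le nM^4$.

The wire is *open* if $L(1+\lambda)^{-a}\le M^{-200}$, and *closed* if $L(1+\lambda)^{-a}\ge M$. Standard wires are open.

**Proposition 4.** There is $\delta=\delta_n\to0$ such that, for every wire, surrounding graph and finite initial configuration, the following hold up to time $M^2\tau$ with probability at least $1-M^{-100}$.

**(a)** Each vertex of the wire has a recovery mark in every interval of length $u^2$, and each knot fires at most $M^9$ times. No lineage in the wire goes from exit to entrance. A lineage in the wire lasts at most $(T+\delta)\tau$. It lasts at most $M^7$ if it ends at the entrance, or starts and ends at the same knot.

**(b)** Every crossing lasts between $(T-\delta)\tau$ and $(T+\delta)\tau$. A closed wire has no crossing.

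**(c)** The arrival times of two crossings differ by at most $\delta\tau$ or by at least $(R-\delta)\tau$.

**(d)** Let the wire be open. Suppose the entrance fires at time $t\tau$, where $t\ge R+\delta$, and does not fire during $[(t-R-\delta)\tau,t\tau)$. Then the exit fires within $\delta\tau$ of $(t+T)\tau$.

*Proof.* By diagonalisation it suffices to treat a fixed $\delta\in(0,1)$. Put $\eta=\delta/10$, $D=M^3$ and $\Delta=10D$. All lineages below lie in the wire.

**Step 1: regularity of the clocks.** Call cell $k$ *ready* at time $t$ if, just before $t$, the knot $h_k$, all of $N_k$ and at least half of $W_k$ are susceptible.

Let $X_k(t)$ be the waiting time from $t$ until the first arrow to $h_k$ from some $z\in N_k$ that has had no recovery mark since $t$. Then

$$\mathbb P(X_k(t)>r)=\big(1-p(1-e^{-(1+\lambda)r})\big)^a,\qquad \mathbb P(X_k(t)=\infty)=(1+\lambda)^{-a}. \tag{2}$$

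With probability $1-n^{-1+o(1)}$ the following hold on $[0,nM^8]$.

- **(E1)** Each vertex has a recovery mark in every interval of length $u^2$.
- **(E2)** The knots and narrow vertices of any ten consecutive cells have at most four waning marks in total in any interval of length $\sqrt n$.
- **(E3)** Each knot has fewer than $M^9$ waning marks, and so fires at most $M^9$ times.
- **(E4)** If $h_{k-1}$ fires at a time $t$ when cell $k$ is ready, and $X_k(t)<\infty$, then $h_k$ fires in $(t,t+X_k(t)]$.

Indeed, (E1) and (E3) fail with negligible probability. For (E2), use $n^{3/2+o(1)}$ windows of ten cells and length $2\sqrt n$. Each contains five marks with probability at most $n^{-5/2+o(1)}$.

For (E4), consider $[t,t+n^{-2}]$. With conditional probability $1-O(an^{-2})$, it contains no recovery mark at $h_{k-1}$ or in $N_k$, and no arrow from $N_k$ to $h_k$. Fix $z\in N_k$. Independently, with probability at least $cn^{-4}$, each susceptible $v\in W_k$ has no recovery mark, an arrow from $h_{k-1}$ in the first half of the interval, and an arrow to $z$ in the second half. So, outside a further negligible event, all of $N_k$ is infected at time $t+n^{-2}$. Then $h_k$ fires by $t+X_k(t)$. Take a union bound over the first $M^9$ firings of each knot.

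Call cell $k$ *$s$-sound* if, in every interval of length $s\tau$ in $[0,nM^8]$, there is a waning mark at $h_k$, at every vertex of $N_k$, and at half or more of the vertices of $W_k$. One waning clock has a gap of that length with probability at most $(1+\alpha M^8)n^{-\alpha s}$. A binomial tail bound handles $W_k$. Hence, for $s$ in a compact subset of $(0,\infty)$,

$$\mathbb P(\text{cell $k$ is not $s$-sound})\le n^{-\alpha s+o(1)}. \tag{3}$$

**Step 2: deterministic consequences.**

*(i) A lineage confined to ten consecutive cells lasts at most $D$.* Consecutive firings are at most $u^2$ apart and are not both wide. By (E2), these cells have only $O(M^2)$ non-wide firings in time $D$. This is much less than $D/u^2$.

*(ii) Two visits of a lineage to the same knot $h_j$ are at most $D$ apart.* Let $h_k$ be the rightmost knot visited in between, and suppose $k\ge j+5$. Take the last visit to $h_{k-5}$ before a visit to $h_k$, and the first one after it. By (i) these are at most $D$ apart. In this time each of $h_{k-5},\dots,h_{k-1}$ fires twice, contradicting (E2). The same argument applies to the left. So the lineage stays in ten cells, and (i) applies.

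*(iii) If cell $k$ is $s$-sound, $t>s\tau+2D$, and neither of its knots fires in $(t-s\tau-2D,t)$, then it is ready at $t$.* By (i), every firing in the cell comes at most $D$ after a firing of one of its knots or time $0$. So the cell has no infected vertex during $[t-s\tau,t)$, and soundness applies.

Given a firing of $h_j$ at time $t_j$, define its *forward run* by

$$t_k=\min\{\text{first firing time of $h_k$ after }t_{k-1},\ \ t_{k-1}+\Delta\},\qquad k>j.$$

The run *reaches* $k$ if $h_i$ fires at $t_i$ for all $j\le i\le k$. Backward runs are defined symmetrically.

*(iv) If a lineage starts with this firing and first visits $h_k$, $k>j$, at time $s_k$, then the run reaches $k$, and $t_k\le s_k\le t_{k-1}+\Delta$. The same holds backwards.*

Use induction on $k$. We have $t_i\le s_i$, and $s_i-s_{i-1}\le2D$ by (i) and (ii). Let $i<k$ be the last index with $s_i=t_i$. If $i\le k-6$, then each of $h_{i+1},\dots,h_{i+5}$ fires twice in $[s_i,s_i+10D]$, contradicting (E2). So $t_{k-1}<s_k\le t_i+10D\le t_{k-1}+\Delta$, as required.

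**Step 3: estimates along runs.** Consider the runs started before time $2M^2\tau$. By (E3) there are at most $n^2$ of them, indexed by direction, starting knot and firing number. They start at stopping times and end before $nM^8$. So we may discard a negligible event for each run.

*(v) No lineage goes from $h_j$ to $h_{j-M^3}$.* Along the backward run, consider the following event for each $k$: after $t_k$, a recovery mark at $h_k$ precedes all arrows from $h_k$ to $N_k$, and $h_k$ has no waning mark in $[t_k,t_k+\Delta]$. By Lemma 3 these events are independent, each with probability at least $1/(2+2\lambda a)$. One of $M^3$ consecutive events occurs except with probability $e^{-cM}$. By (iv), it stops the lineage.

*(vi) A closed wire has no crossing.* Follow a run from $h_0$. For $z\in N_k$, let $\sigma_z$ be the first time at or after $t_{k-1}$ at which $z$ is infected, capped at $t_{k-1}+\Delta$. Consider the event that $N_k$ has no waning mark in $[t_{k-1},t_{k-1}+\Delta]$ and that, after $\sigma_z$, each $z\in N_k$ has a recovery mark before any arrow to $h_k$. By Lemma 3 these events are independent over $k$, each with probability at least $(1+\lambda)^{-a}/2$. One occurs except with probability $e^{-M/2}$. By (iv), it prevents a crossing.

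*(vii) A lineage from $h_j$ to $h_k$, $k>j$, lasts at least $(k-j)/(\lambda a)-n^{2/3}$.* It uses, in order, an arrow from $N_i$ to $h_i$ for each $j<i\le k$. The earliest such sequence of arrows takes a sum of independent exponential times of rate $\lambda a$. Apply Chernoff's bound.

Call step $k$ of a forward run *$s$-exposed* if $h_k$ fired during $[t_{k-1}-s\tau,t_{k-1}]$.

*(viii) For a given $s>0$, a run completes at most $u^2n^{\alpha s}$ steps that are $s$-exposed.* Use the filtration that reveals the arrows, the recovery marks and the infected set, but not the waning marks. The run times are stopping times for it. Waning marks are examined only when an infection attempt hits a non-infected vertex. If that vertex has been immune, the attempt reveals whether it has had a waning mark since its last recovery or failed attempt. Thus all that is known about the waning marks of $h_k$ after its latest firing is that certain intervals contain none.

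At an exposed step, there is therefore conditional probability at least $e^{-\alpha(s\tau+\Delta)/n}\ge n^{-\alpha s}/2$ of no waning mark between that firing and $t_{k-1}+\Delta$. In that case the run does not reach $k$. So (viii) fails with probability at most $e^{-u^2/2}$.

*(ix) If a forward run reaches $k$, then $t_k-t_j\le(k-j)/(\lambda a)+\eta\tau/2$.* If $L\le\sqrt n$, this holds because $L\Delta=o(\tau)$. So let the wire be standard. Fix $s\in(0,\eta/10)$ with $\alpha s<1/2$.

The steps starting by time $s\tau$ take at most $s\tau+\Delta$ in total. Call a later step $i\ge j+2$ *regular* if cell $i$ is $(s/2)$-sound and neither step $i-1$ nor step $i$ is $s$-exposed. By (3) and Markov's inequality, at most $n^{1-c}$ cells are unsound, except on a single event of probability $n^{-c}$. Together with (viii), this shows that the later irregular steps take total time $o(\tau)$.

At a regular step, cell $i$ is ready by (iii). So $t_i-t_{i-1}\le X_i(t_{i-1})$ by (E4). The variables $X_i(t_{i-1})$, taken over all $i>j$, are i.i.d. by Lemma 3. By (2), their tail is at most $\exp(-\lambda ar(1-Cu^2/a))$ for $r\le u^2/a$. Truncate them at $u^2/a$ and apply Hoeffding's inequality. Outside a negligible event, for every $k$,

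$$\sum_{i=j+1}^kX_i(t_{i-1})\le\frac{k-j}{\lambda a}\Big(1+\frac{Cu^2}{a}\Big)+n^{2/3}.$$

Since $Tu^2/a\to0$, (ix) follows.

Combining these facts, a lineage from $h_j$ to $h_k$ of duration $\zeta$ satisfies

$$k>j-M^3,\qquad \zeta\le3M^6\ \text{ if }k\le j,\qquad \Big|\zeta-\frac{k-j}{L}T\tau\Big|\le\eta\tau\ \text{ if }k>j. \tag{4}$$

By (i), the parts of a lineage before its first knot and after its last knot each last at most $D$. This proves (a) and (b).

**Step 4: proof of (c).** Suppose two crossings arrive $g\tau$ apart, where $\delta<g<R-\delta$. By (4), their first visits to each knot are between $(g-4\eta)\tau$ and $(g+4\eta)\tau$ apart. By (iv), every step of the run of the later crossing is $(R-\delta/2)$-exposed. Now (viii) gives $L\le u^2Ln^{-\alpha\delta/2}$, which is false.

**Step 5: proof of (d).** Measure time in units of $\tau$. Put $g_k=R+\delta$ for $k<L-M^3$, and $g_k=\delta$ otherwise. By (3) and $n^{\alpha R}=L$, every cell $k$ is $(g_k-\delta/2)$-sound except with probability $n^{-c}$.

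By (2) and openness, all $X_k(t_{k-1})$ along all runs from the entrance are finite, except with probability $M^{-191}$. By (E1), they are then shorter than the cap on a step.

Let $(t_k)$ be the run from the firing at time $t$, and put $m_k=t+kT/L$. Suppose that the exit does not fire in $[t+T-\delta,t+T+\delta]$. Take a firing of $h_k$ up to time $t+T+\delta$, and trace it back to the latest firing of an end knot in its ancestry, or to time $0$.

- If it comes from the entrance at or after time $t$, call it *new*. It occurs at or after $\max(t_k,m_k-\eta)$.
- Otherwise it comes from the entrance before $t-R-\delta$, from time $0$, or from the exit before $t+T-\delta$. By (4), it occurs before $m_k-g_k+2\eta$.

We show inductively that the run reaches $k$ with $|t_k-m_k|\le\eta$, for $k<L$. This is true for $k=0$. Assume it for $k-1$. By the two cases above, neither knot of cell $k$ fires during the period of length $g_k-4\eta$ before $t_{k-1}$. So the cell is ready by (iii), and the run reaches $k$ by (E4). By (ix), $t_k\le m_k+\eta$. If $k<L$, this firing must be new, so $t_k\ge m_k-\eta$.

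For $k=L$, the same step makes the exit fire within $2\eta$ of $t+T$. This is a contradiction. Finally, the exceptional probabilities sum to less than $M^{-100}$. ∎

## 4. The graph

### Types

A *type* is a quadruple $(\kappa,\rho_-,\lambda_-,\lambda_+)$ with $\kappa>0$, $8<\rho_-<9$ and $0<\lambda_-<\lambda_+$. Put

$$\rho=\frac{\lambda}{\kappa\alpha}.$$

The type is *active* at $(\lambda,\alpha)$ if $\lambda_-<\lambda<\lambda_+$ and $\rho_-<\rho<9$. It is *inert* if one of the following holds:

- **(I1)** $\lambda<\lambda_-$;
- **(I2)** $\rho>9$;
- **(I3)** $7<\rho<10$, and either $\lambda>\lambda_+$ or $\rho<\rho_-$.

**Lemma 5.** There are finitely many types, all inert throughout $B$, such that at each point of $A$ one of them is active.

*Proof.* Fix $(\lambda_0,\alpha_0)\in A$. Take $\lambda_\pm=\lambda_0\pm\epsilon$ and $\rho_-=9-2\epsilon$, and choose $\kappa$ so that $\rho=9-\epsilon$ at this point. The type is active in a neighbourhood of the point.

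Suppose that, along a sequence $\epsilon\to0$, it fails to be inert at points of $B$. We may assume that these converge to $(\lambda',\alpha')\in B$. Failure of (I1) gives $\lambda'\ge\lambda_0$. By (1), their values of $\rho$ tend to a limit of at least $36/5>7$. Failure of (I2) and (I3) now forces $(\lambda',\alpha')=(\lambda_0,\alpha_0)$, a contradiction. So a small $\epsilon$ works. Finish by compactness of $A$. ∎

Fix these types. By compactness, the relevant strict inequalities hold with a uniform margin.

### Links

For a given type, one *unit* of time means $\kappa\tau/\lambda$. We use the following wires. Times are in these units, up to $o(1)$.

| Wire | $L$ | Transit time | Refractory time |
|---|---|---|---|
| delay $i$ | $\lceil i\kappa M^2\tau\rceil$ | $i$ | $\rho$ |
| diode | $\lceil n^{1/20}\rceil$ | $0$ | $\rho/20$ |
| valve $V_\pm$ | $\lceil n^{1/20}\rceil$ | $0$ | $\rho/20$ |
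| filter | $\lceil n^{3/\rho_-}\rceil$ | $0$ | $3\rho/\rho_-$ |
| output | $\lceil M^3\tau\rceil$ | $\Theta$ | $\rho$ |

Here $\Theta$ is the duration $M\tau/\lambda$, expressed in whichever unit is in use. This duration does not depend on the type.

All these wires are standard except the valves, which have $a=\lceil\log L/\log(1+\lambda_\pm)\rceil$. For large $n$, the valve $V_\pm$ is open if $\lambda$ is above $\lambda_\pm$ by a fixed margin, and closed if it is below by a fixed margin.

Put $\ell=\lceil\sqrt u\rceil$ and $q=p^\ell$. Fix $\beta>0$ with $p\le e^{-2\beta}$ on $A\cup B$, and put $b=\lceil e^{\beta\ell}\rceil$. Then

$$qb^2\le4,\qquad 1/q=M^{o(1)},\qquad u^k=o(b)\ \text{ for every }k. \tag{5}$$

A *link* from $x$ to $y$ consists of an ordinary path $x=v_0,v_1,\dots,v_\ell=\mathsf E$ and the following wires, each written from entrance to exit.

- **Entry:** a diode $\mathsf E\to\mathsf P$.
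- **Loop:** a delay 4 wire $\mathsf P\to\mathsf Q$, called the *main wire*; the valve $V_-:\mathsf Q\to\mathsf Z_4$; a delay 3 wire $\mathsf Z_4\to\mathsf Z_7$; a delay 2 wire $\mathsf Z_7\to\mathsf Z_9$; and a diode $\mathsf Z_9\to\mathsf P$.
- **First shortcut:** the valve $V_+:\mathsf Z_7\to\mathsf P$.
- **Second shortcut:** diodes $\mathsf Z_4\to\mathsf F$ and $\mathsf Z_7\to\mathsf F$, and the filter $\mathsf F\to\mathsf P$.
- **Output:** an output wire $\mathsf Z_9\to y$.

The graph $G$ has a vertex, called a *relay*, for each point of $\mathbb Z^d$. For each ordered pair $(x,y)$ of neighbouring points and each type, insert $b$ links from $x$ to $y$. Different links share only relays. Then $G$ is undirected, connected, periodic and of bounded degree. It does not depend on $(\lambda,\alpha)$.

Informally, a pulse leaving $\mathsf P$ can return after 4, 7 or 9 units. Only the last return is late enough to cross the main wire again. The return at 4 is harmless, but a return at 7 blocks the one at 9. Raising $\lambda$ or $\alpha$ lets the return at 7 through.

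## 5. One link

When the type is active, or satisfies (I3), mark a *checkpoint* $\mathsf C$ on the main wire. It is the knot with index $\lceil n^{4.5/\rho}\rceil$ in the active case, and $\lceil n^{2.5/\rho}\rceil$ in case (I3). It is used only in the analysis.

The checkpoint cuts the main wire into two wires. Up to $o(1)$, the first has transit time $0$ and refractory time $4.5$ or $2.5$ respectively. The second has transit time $4$ and refractory time $\rho$.

Call a link *good* if Proposition 4 holds for all its wires and these two pieces, and the following hold up to time $M^2\tau$, in the original time scale.

- **(G1)** The relay $x$ has at most $u^2$ waning marks in each interval of length $\tau$. Each $v_i$ has a recovery mark in each interval of length $u^2$.
- **(G2)** None of $v_0,\dots,v_\ell$ has a waning mark within $\sqrt n$ after time $0$ or after a firing of $x$.

Poisson tail bounds and the strong Markov property show that a link is good with probability at least $1-M^{-99}$. In the rest of this section the link is good, and all times are at most $M^2\tau/2$.

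### The path

An *input* is a firing of $\mathsf E$. Given a firing of $x$ at time $r_0$, let $r_i$ be the time of the first arrow $v_{i-1}\to v_i$ after $r_{i-1}$. The firing is a *shot* for the link if, for every $1\le i\le\ell$, the vertex $v_{i-1}$ has no recovery mark in $(r_{i-1},r_i)$. Given $\mathcal F_{r_0}$, a shot has probability $q$.

**Lemma 6.** In the original time scale:

1. Firings of $x$ are more than $\sqrt n$ apart.
2. Each firing of $v_1,\dots,v_\ell$ comes at most $M^8$ after a firing of $x$ or time $0$.
3. Each input after time $M^8$ comes at most $M^8$ after a shot.
4. A shot after time $\sqrt n$ at which $v_1,\dots,v_\ell$ are susceptible is followed by an input within time $M^8$.

*Proof.* Part 1 follows from (G2).

Trace a firing on the path back to the latest firing of $x$ in its ancestry, or to time $0$. By Proposition 4(a), this lineage stays in the path and the entry diode, and never goes longer than $M^7$ without visiting the path. By (G2), each $v_i$ fires at most once within $\sqrt n$ of the start of the lineage. So the lineage lasts at most $(\ell+2)M^7\le M^8$.

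If it starts at $x$, it therefore visits $v_0,v_1,\dots$ in order. No $v_i$ becomes susceptible meanwhile, so it uses the first available arrows. This proves parts 2 and 3. It also shows that no other lineage interferes with a shot on a susceptible path, which gives part 4. ∎

### The loop

We now use the link's time units. We write $t\approx t'$ if $|t-t'|$ is at most a uniform $o(1)$. Call $\mathsf P,\mathsf C,\mathsf Q,\mathsf Z_4,\mathsf Z_7,\mathsf Z_9,\mathsf F$ the *junctions*. Proposition 4 gives three rules.

- **Cause.** After time 5, every firing of a junction descends, within time $o(1)$, from a crossing of a wire ending at that junction.
- **Spacing.** Two crossings of a wire arrive at $\approx$ equal times, or are separated by at least its refractory time minus $o(1)$.
- **Passage.** Suppose the entrance of an open wire fires at $\approx t$ but not in $(t-g+o(1),t-o(1))$. Suppose $t\ge g$, and $g$ exceeds the refractory time by a fixed margin. Then the exit fires at $\approx t$ plus the transit time.

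For Cause, trace the ancestry backwards. By Proposition 4(a), excursions from the junction into adjacent wires take at most $M^{16}$ in total in the original scale. The ancestry cannot reach time $0$ inside an adjacent wire, or reach the exit of an outgoing wire. So it reaches the entrance of an incoming wire. Spacing is (c). For Passage, apply (d) to the first firing at $\approx t$.

Call $t$ a *beat* if $\mathsf Q$ fires at time $t+4$. After time 20, Cause and Spacing give the following.

- **(F1)** $\mathsf Z_i$ fires only at times $\approx t+i$ with $t$ a beat. Likewise, $\mathsf F$ fires only at $\approx t+4$ or $t+7$. Also $\mathsf P$ fires only at $\approx t+4$, $t+7$ or $t+9$, or just after an input. If $t$ is a beat, then $\mathsf P$ and $\mathsf C$ fire at $\approx t$.
- **(F2)** Two beats are $\approx$ equal or at least $\rho-o(1)$ apart.

When $\rho>7$, (F2) excludes gaps of 4 and 7. Hence:

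- **(F3)** If $\rho>7$, a beat $t\ge30$ with no input at $\approx t$ descends from a beat $\approx t-9$, through $\mathsf Z_4$, $\mathsf Z_7$ and $\mathsf Z_9$.

**Lemma 7.** In a good inert link, every firing of a junction comes at most 60 units after an input or time $0$.

*Proof.* By (F1), it suffices to exclude a beat $t\ge50$ with no input in $[t-20,t+1]$.

In case (I1), such a beat would descend from a crossing of the closed valve $V_-$. In case (I2), (F3) contradicts (F2).

In case (I3), (F3) gives a beat $t_0\approx t-9$ and a firing of $\mathsf Z_7$ at $\approx t_0+7$. By (F1) and (F2), none of $\mathsf Z_7,\mathsf F,\mathsf P$ fires in $(t_0+4+o(1),t_0+7-o(1))$.

If $\lambda>\lambda_+$, apply Passage to $V_+$. If $\rho<\rho_-$, apply it to the diode $\mathsf Z_7\to\mathsf F$ and then to the filter, whose refractory time is below 3. Either way, $\mathsf P$ fires at $\approx t_0+7$.

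Since $3>2.5$, Passage makes $\mathsf C$ fire at $\approx t_0+7$. But $\mathsf C$ also fires at $\approx t\approx t_0+9$. Since $2<2.5$, this contradicts Cause and Spacing. ∎

For an active link, fix $\epsilon>0$ with $\rho+3\epsilon<9$. Call a beat $t\ge50$ *isolated* if there is no beat in $[t-\rho-\epsilon,t-\epsilon]$.

**Lemma 8.** In a good active link:

1. A beat $t\ge50$ is isolated if there is a beat at $\approx t-9$.
2. If $t$ is an isolated beat and there is no input in $[t+\epsilon,t+10]$, then there is an isolated beat at $\approx t+9$. Moreover, $y$ fires at $\approx t+9+\Theta$.
3. If neither $\mathsf E$ nor $\mathsf Q$ fires in $[100,200]$, and the next input is at time $\sigma$, then there is an isolated beat at $\approx\sigma$.

*Proof.* 1. By (F2), a beat in $[t-\rho-\epsilon,t-\epsilon]$ would be at most $t-\rho+o(1)$. Its distance from $t-9$ would then lie in $[2\epsilon,2]$. This contradicts (F2).

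2. Every beat before $t+8$ is either $\approx t$ or earlier than $t-\rho-\epsilon$. By (F1) and Passage, each $\mathsf Z_i$ fires at $\approx t+i$, after a silence of at least $\rho+\epsilon-o(1)$. So $y$ fires at $\approx t+9+\Theta$, the junction $\mathsf P$ fires at $\approx t+9$, and $\mathsf F$ fires at $\approx t+4$.

This firing of $\mathsf F$ follows a silence of at least 5. The refractory time of the filter lies in $(3,27/8)$. So $\mathsf P$ fires at $\approx t+4$.

The valve $V_+$ is closed, and neither $\mathsf E$ nor $\mathsf Z_9$ fires at $\approx t+4$ or $t+7$. Thus only a crossing of the filter can make $\mathsf P$ fire at these times. By Spacing, $\mathsf P$ does not fire at $\approx t+7$. Therefore, in the interval

$$I=\big(t+9-\rho-\epsilon+o(1),\ t+9-o(1)\big),$$

$\mathsf P$ fires only at $\approx t+4$.

The checkpoint fires at $\approx t$. As $4<4.5$, it does not fire at $\approx t+4$, so it is silent on $I$. As $5>4.5$, Passage makes it fire at $\approx t+9$. Passage through the rest of the main wire now gives a beat at $\approx t+9$. This beat is isolated by part 1.

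3. By (F3), the first firing of $\mathsf Q$ after time 200 requires an input $\approx4$ units earlier. So there is no beat in $[96,\sigma-o(1))$, and $\mathsf P$ is silent on $[110,\sigma-o(1))$. Apply Passage to the entry diode and the main wire. ∎

The margin $\epsilon$ in part 2 is fixed, so that statement can be iterated without accumulating errors in its hypothesis.

## 6. Extinction on $B$

The *site* $x$ consists of the relay $x$ and its outgoing links, without their terminal relays. An *arrow path* is a walk along arrows at increasing times.

An arrow path that traverses a link, in either direction, uses an arrow between $N_k$ and $h_k$ in each cell of the output wire, in order. For a fixed sequence of $j$ links, it therefore needs at least a sum of $j\lceil M^3\tau\rceil$ i.i.d. exponential times, with total mean at least $j\Theta$. There are at most $(Cb)^{j+1}$ such sequences starting from a given site. By Chernoff's bound, for all parameters in $A\cup B$,

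$$\mathbb P(\text{an arrow path from site $x$ traverses $j$ links by time }j\Theta/2)\le e^{-j\sqrt n}. \tag{6}$$

Now let $(\lambda,\alpha)\in B$, so that every link is inert. Measure time in units of $\tau$. Put $k=\lceil u\rceil$ and $H=2(k+1)\Theta$. For a fixed initial configuration, define

$$\varphi(t)=\sup_{y\in\mathbb Z^d}\mathbb E\,\#\{\text{firings of relay $y$ in }[t,H]\}.$$

A vertex fires at most once more than its number of waning marks. So each count has second moment at most $M^6$.

Suppose all links meeting $y$ are good, and consider a firing of $y$ after time $2\Theta$. By Lemma 6 and Proposition 4(a), it is not caused by an outgoing path, or by an excursion from $y$ into an incoming wire. So it is the arrival of a crossing of an output wire.

By Lemmas 6 and 7, this firing lies in $[t'+\Theta-1,t'+\Theta+C]$ for some shot at a time $t'$ on an incoming link. By (G1), each such window contains at most $Cu^2$ firings of $y$.

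There are $O(b)$ incoming links. Each firing of a link's initial relay is a shot with conditional probability $q$. Some link meeting $y$ fails to be good with probability at most $M^{-98}$, and we bound this contribution by Cauchy–Schwarz. Thus

$$\varphi(t+2\Theta)\le Cu^2bq\,\varphi(t)+M^{-46}.$$

By (5), $Cu^2bq\le1/2$ for large $n$. Since $\varphi(0)\le M^3$, we obtain $\varphi(2k\Theta)\le M^{-45}$.

Suppose that neither $x$ nor its neighbouring relays fire in $[2k\Theta,H]$, and that the links leaving $x$ are good. By Lemmas 6 and 7, their paths and junctions do not fire in $[2k\Theta+C,H]$. By Proposition 4(a), site $x$ then has no infected vertex at time $H$. Hence, from every finite initial configuration,

$$\mathbb P(\text{site $x$ contains an infected vertex at time }H)\le M^{-44}. \tag{7}$$

Let $Y_t$ count the sites containing an infected vertex. Each site counted by $Y_H$ is reached by an arrow path from a site counted by $Y_0$. A path between sites at $\ell^1$-distance $j+2$ traverses at least $j$ links. Use (7) for $j<4(k+1)$ and (6) for larger $j$. This gives

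$$\mathbb E Y_H\le Y_0\Big(Cu^dM^{-44}+\sum_{j\ge4(k+1)}Cj^de^{-j\sqrt n}\Big)\le\frac{Y_0}{2}.$$

By the Markov property, $\mathbb EY_{iH}\le2^{-i}Y_0$ for all $i$. So the process dies out.

## 7. Survival on $A$

Let $(\lambda,\alpha)\in A$. Choose an active type and use its time units. Put

$$J=\frac1{q\sqrt b},\qquad H'=\Theta+\frac{3J}2.$$

By (5), $J\to\infty$ and $J=o(\Theta)$. A relay is *lit* on an interval if it fires in every subinterval of length 10.

**Lemma 9.** For neighbouring relays $x,y$, uniformly in the initial configuration,

$$\mathbb P\big(x\text{ is lit on }[0,J]\text{ and }y\text{ is not lit on }[H',H'+J]\big)\to0.$$

*Proof.* We discard several events of probability $o(1)$. Assume that all $b$ links of the chosen type from $x$ to $y$ are good.

It suffices to find one link with an isolated beat $t\le J+1$ and no input in $[t+\epsilon,3J]$. Iterating Lemma 8(2) then shows that $y$ is lit on $[\Theta+3J/2,\Theta+5J/2]$.

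By (G1), $x$ fires at most $Cu^2J$ times in $[0,3J]$. So a given link has a shot in this interval with probability at most

$$Cu^2Jq+o(1)=o(1). \tag{8}$$

The same bound holds for a link selected at a stopping time, counting only later shots. By Markov's inequality, we may assume that at most $b/10$ links have a shot in $[0,3J]$.

*Case 1: in at least $b/2$ links, $\mathsf Q$ fires during $[100,200]$.* One of these links has no shot in $[0,3J]$, and hence no input in $[1,3J]$. By (F3) and Lemma 8(1), it has the required beat.

*Case 2: otherwise.* Let $\mathcal D$ be the set of links in which neither $\mathsf E$ nor $\mathsf Q$ fires during $[100,200]$. It is determined at time 200, and $|\mathcal D|\ge b/3$. Let $\sigma$ be the first time after 200 at which a link of $\mathcal D$ has an input.

By (8), we may assume that this link has no shot in $(\sigma,3J]$. If $\sigma\le J$, Lemmas 6 and 8(3) give the required beat. It remains to show that $\sigma\le J$ when $x$ is lit, outside an event of probability $o(1)$.

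Choose a constant $K$ with $1-e^{-\alpha K/4}\ge e^{-\beta/4}$ on $A$. Below, durations involving $n$ are in the original time scale. Call a firing of $x$ *rested* if $x$ did not fire during the preceding time $Kn$.

Each unit interval contains an interval of length $2Kn$ without waning marks at $x$, except with probability $n^{-c}$. There $x$ fires at most once, so it is silent for time $Kn$. Since $J=n^{o(1)}$, we may assume that a lit $x$ has at least $J/30$ rested firings in $[201,J-1]$.

Divide the time after 200 into intervals of length $Kn/4$. In each one, count the links of $\mathcal D$ in which all of $v_1,\dots,v_\ell$ have a waning mark. Given the past at time 200, this count is binomial, with mean at least $b^{3/4}/3$. By Chernoff's bound, we may assume that it is at least $b^{2/3}$ in all $O(Ju)$ intervals up to time $J$.

By Lemma 6, no path vertex is infected during the time $3Kn/4$ before a rested firing. So at each rested firing in $[201,J-1]$, at least $b^{2/3}$ links of $\mathcal D$ have $v_1,\dots,v_\ell$ all susceptible.

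Call a rested firing with this property a *trial*. It *succeeds* if it is a shot for one of those links, with $r_\ell-r_0\le\sqrt n$. With conditional probability $1/e$, the relay $x$ has no recovery mark for one unit of original time. Independently of this and of each other, the links have probability at least $cq$ of making the first transmission in that time and the remaining ones in time. Since $qb^{2/3}\to0$, a trial succeeds with conditional probability at least $cqb^{2/3}$.

Trials are at least $Kn$ apart, so each is decided before the next. The probability that the first $\lceil J/30\rceil$ trials occur and all fail is at most

$$\exp(-cJqb^{2/3})=\exp(-cb^{1/6})\to0.$$

By Lemma 6(4), a success gives $\sigma\le J$. ∎

### Comparison with oriented percolation

Let $G_x$ be the union of the links whose two relays are within $\ell^1$-distance 10 of $x$. Run the processes on $G$ and $G_x$ with the same clocks and the same initial states on $G_x$. Discrepancies start at relays at distance 10 and travel along arrows. So the two processes agree at $x$ and its neighbouring relays up to time $2\Theta$, unless an arrow path in $G_x$ joins a relay at distance 10 to one of these by then. Call such a path *fast*. By (6), a fast path exists with probability $o(1)$.

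Take neighbouring relays $x,y$ on the first coordinate axis, and $k\ge0$. At time $kH'$, start the process on $G_x$ from the true configuration. Declare the bond $(x,k)\to(y,k+1)$ *open* if both of the following hold:

- there is no fast path during the next $2\Theta$ units;
- in this process, either $x$ is not lit on $kH'+[0,J]$, or $y$ is lit on $(k+1)H'+[0,J]$.

An open bond passes the property of being lit from $x$ to $y$ in the true process. By Lemma 9 and (6), a bond is closed with conditional probability at most some $\xi_n\to0$, given the past at time $kH'$.

The state of the bond is known by time $(k+2)H'$. Bonds with the same $k$, whose starting relays are more than 20 apart, are conditionally independent. Split the bonds by the parity of $k$, the residue of $x$ modulo 21, and their direction. It follows that any $m$ given bonds are all closed with probability at most $\xi_n^{m/84}$.

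Now use the contour argument for oriented percolation [5, §10]. A finite cluster of $(0,0)$ is bounded by a contour. There are at most $C^m$ contours of length $m$, and each requires at least $cm$ specified bonds to be closed. Hence $(0,0)$ starts an infinite open path with probability tending to 1.

Finally, try to infect relay $0$ by hand at each integer time in $[0,J]$. With probability tending to 1, it has a recovery mark and a waning mark between any two consecutive such times. It is then lit on $[0,J]$. So with positive probability, relays fire at arbitrarily large times.

After time $J$ there is no intervention, and the configuration at time $J$ is finite. Thus the ordinary process persists with positive probability from some finite configuration, which means that it survives. This proves Theorem 1. ∎

*Proof of Corollary 2(4).* Take $A=\{(1,1)\}$, $B=\{(2,2)\}$ and $n=2/\nu$, with a single type. The process with parameters $(2,2)$ dies out on $G$. Delete the interior of every valve $V_+$. At $(2,2)$ we have $\lambda>\lambda_-$, and $\rho$ has the same value as at $(1,1)$. The survival proof used $\lambda<\lambda_+$ only to exclude crossings of $V_+$. It therefore applies to this subgraph. ∎
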